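\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}

\title[Generic alignment for Cucker--Smale dynamics]{On generic alignment for Cucker--Smale dynamics:\\ three agents align, four agents in the plane need not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generic alignment conjecture of Shvydkoy asserts that almost every solution of the Cucker--Smale system on a torus aligns, for any $C^1$ radially decreasing communication kernel supported in a ball. It is known on the circle and for two agents. We prove it for three agents in every dimension, and we disprove it for four agents in dimension two. The counterexample is therefore minimal both in the dimension and in the number of agents. It consists of a kernel of class $C^{1,1/6}$ and an open set of initial data, all of which split into three groups with the same limiting relative velocities. To obtain it, we construct one solution along which the groups graze each other forever, and make this solution attracting by inserting small monotone steps in the kernel at the distances of closest approach.
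\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of finitely many agents which move on the torus $\T^n=\R^n/\Z^n$ and exchange velocity only at short range. Their positions and velocities obey the Cucker--Smale system
\begin{equation}\label{CS}\tag{CS}
\dot x_i=v_i,\qquad \dot v_i=N^{-1}\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i),\qquad i\in\{1,\dots,N\}.
\end{equation}
We call the kernel \emph{local}, with range $r\in(0,1/2)$, if $\phi(x)=\varphi(|x|)$ is of class $C^1$, and $\varphi$ is non-increasing, positive on $[0,r)$ and zero on $[r,\infty)$. A solution \emph{aligns} if $v_i(t)-v_j(t)\to0$ for all $i,j$.

Not every solution aligns: two agents may follow parallel closed geodesics and never meet. Such examples need a rational relation among the velocities, which suggests that they are exceptional.

\begin{conjecture}[Generic alignment, \cite{Shv}]\label{conj}
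For a local kernel, the solution of \eqref{CS} aligns for Lebesgue almost every initial datum in $\T^{nN}\times\R^{nN}$.
\end{conjecture}

The conjecture holds for $n=1$ \cite{DS} and for $N=2$ \cite{Shv}. We treat the next two cases.

\textbf{Three agents.} A pair of agents may align with each other while missing the third. We show that the set which such solutions must enter shrinks faster than the flow contracts volume, so they form a null set.

\textbf{Four agents in the plane.} Here the interaction itself can create rational relations among the limiting velocities, for an open set of data. Most of the paper is spent on this construction.

\subsection{Strategy of the construction and main results}

The counterexample has three ingredients.
\begin{itemize}
\item A \emph{reference solution} with three groups $\{1,2\}$, $\{3\}$, $\{4\}$. Different groups graze each other at regular intervals, ever more lightly. Agents $1$ and $2$ stay in contact with strength about $c/t$, where $c$ is large. This contracts two directions of phase space rapidly.
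\item \emph{Steps in the kernel}, placed at the distances of closest approach. They have little effect on the solution, but they act on its linearisation as feedback gains of one sign.
\item \emph{Two scalings of the linearisation}. In the plane, infinitesimal rotations of the velocity configuration do not feel the gradient of the kernel at all, see \eqref{wedge}. They can be steered only through a coupling of relative size about $1/t$. Dilations of the velocity configuration are equally hard to detect. Each scaling makes one of these weak couplings visible.
\end{itemize}
Modulo Galilean transformations and shifts in time, the linearised flow has dimension $11$. We contract one basis vector at a time, as follows.
\begin{enumerate}[label=\emph{Step \arabic*:},leftmargin=*]
\item \emph{Waiting.} The rapidly contracted component of the vector dies out.
\item \emph{Loading.} The gains give the vector a definite component in a chosen direction. Because of Step 1, these gains can depend continuously on the vector.
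\item \emph{Amplification.} That component grows by a power of $t$, which compensates for the weak couplings.
\item \emph{Discharge.} The gains steer the vector exactly into a rapidly contracted direction.
\item \emph{Decay.} The vector shrinks by a very large power of $t$.
\end{enumerate}
The solution, the kernel and the gains depend on one another. We obtain them together from a single fixed point argument.

\subsubsection{Main results}

\begin{theorem}[Three agents]\label{thm:three}
Conjecture \ref{conj} holds for $N=3$, for every $n\ge1$ and every local kernel.
\end{theorem}

\begin{theorem}[Four agents in the plane]\label{thm:four}
Let $n=2$ and $N=4$. There are vectors $V_1=V_2$, $V_3$, $V_4$, with $V_1,V_3,V_4$ not collinear, such that the following holds for every sufficiently small $r>0$. There are a local kernel $\phi\in C^{1,1/6}$ of range $r$ and a non-empty open set of initial data whose solutions satisfy
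\[
v_i(t)-\tfrac14\textstyle\sum_jv_j(t)\to V_i,\qquad i\in\{1,\dots,4\}.
\]
The profile $\varphi$ is smooth and strictly decreasing on $[0,r)$. In particular, Conjecture \ref{conj} is false on $\T^2$.
\end{theorem}

\begin{remark}
The kernel of Theorem \ref{thm:four} is specially constructed, and belongs to the class for which the conjecture is posed in \cite{Shv}. We make no claim about four agents with a $C^\infty$ kernel.
\end{remark}

\subsection{Literature review}

The system \eqref{CS} was introduced in \cite{CS}. In $\R^n$, a kernel with non-integrable tail forces every solution to align \cite{CS,HL}. For short-range kernels, alignment results typically assume that the flock is connected or sufficiently dense, see for example \cite{MPT}. Dietert and Shvydkoy \cite{DS} proved that on the circle every solution aligns. Shvydkoy \cite{Shv} formulated Conjecture \ref{conj} and proved its analogue for sticky particles. He also showed that almost every solution of \eqref{CS} contains an aligning pair, which settles $N=2$. His argument is based on the contraction of phase volume, and our proof of Theorem \ref{thm:three} refines it. We also use the convergence theorem of Hendrickx and Tsitsiklis \cite{HT}.

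Several ideas behind Theorem \ref{thm:four} come from smooth dynamics. Changing the derivative along an orbit by a small perturbation of the system goes back to Franks \cite{Fr}. Volume contraction is converted into contraction, by turning expanded directions into contracted ones, in \cite{BDP,BM}. Open sets which follow a prescribed non-periodic orbit are produced by infinitely many small perturbations in \cite{CV,KS}. These results do not apply directly here, since we may perturb only one monotone function of one variable.

The linear problem that we meet is a form of Brockett's problem of stabilisation by time-varying output feedback \cite{Br}, with gains of one sign. We use the Hautus test \cite{So}, and the enlargement of reachable sets by fast controls familiar from geometric control theory \cite{Ju}.

\subsection{Notation}

For $a,b\in\R^2$ we write $a\wedge b=\det(a,b)$. Let $\cH=\{X\in(\R^2)^4:\sum_iX_i=0\}$, with the Euclidean product $\langle\cdot,\cdot\rangle$ and the form $X\wedge Y=\sum_iX_i\wedge Y_i$. For a pair $e=ij$ we put $X_e=X_i-X_j$. The element $[y]_e\in\cH$ has $y$ in slot $i$, $-y$ in slot $j$ and zero elsewhere. We use
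\[
\tau=\log t,\qquad \sigma=\sigma(t)=1/(t\tau^2).
\]
A dot denotes $d/dt$, and a prime on a function of time denotes $d/d\tau$.

The construction starts at a large time $t_0=e^{\tau_0}\in\Z+\frac14$, which is chosen last. In the construction, constants $C$ do not depend on $t_0$, and $o(1)$ tends to zero as $t_0\to\infty$, uniformly for $t\ge t_0$.

\section{The three-agent system}\label{sec:three}

\subsection{Limiting velocities}

Write $\phi_{ij}(t)=\phi(x_i(t)-x_j(t))$. We use the following case of the main theorem of \cite{HT}. If $\dot y_i=\sum_ja_{ij}(t)(y_j-y_i)$ with bounded measurable $a_{ij}=a_{ji}\ge0$, then every $y_i$ converges, and $y_i,y_j$ have the same limit whenever $\int_0^\infty a_{ij}=\infty$. Thus every velocity in \eqref{CS} has a limit $v_i^\infty$.

\begin{lemma}\label{lem:res}
If $v_i^\infty\ne v_j^\infty$, then $\int_0^\infty\phi_{ij}<\infty$, and $k\cdot(v_i^\infty-v_j^\infty)=0$ for some $k\in\Z^n\setminus\{0\}$.
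\end{lemma}

\begin{proof}
The first claim has just been quoted. If there is no such $k$, the linear flow with velocity $v_i^\infty-v_j^\infty$ is minimal, by Kronecker's theorem. By compactness, all its orbit segments of some fixed duration meet the ball $B_{r/4}$. Hence $x_i-x_j$ meets $B_{r/2}$ in every sufficiently late time interval of that duration. The velocities are bounded, so $\int_0^\infty\phi_{ij}=\infty$, a contradiction.
\end{proof}

\subsection{The alignment result}

The energy $\mathcal E=\sum_i|v_i|^2$ is non-increasing, and $\dot{\mathcal E}=0$ implies $\dot v=0$. The following is proved in Appendix \ref{app:three}.

\begin{proposition}\label{prop:three}
For $N=3$, the non-aligning data at which $\dot{\mathcal E}<0$ form a null set.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The flow consists of $C^1$ diffeomorphisms. So the non-aligning solutions with $\dot{\mathcal E}<0$ at some rational time have a null set of initial data. The remaining ones have constant velocities, and by Lemma \ref{lem:res} these lie in countably many hyperplanes.
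\end{proof}

\section{The four-agent system in the plane}\label{sec:four}

We absorb the factor $N^{-1}$ into $\phi$, lift the positions to $\R^2$, and use Galilean invariance to take $x,v\in\cH$. The system becomes
\[
\dot x=v,\qquad\dot v=-Lv,\qquad LX=\sum_e\phi(x_e)[X_e]_e .
\]

\subsection{Geometry of the reference solution}\label{sec:geom}

For a large integer $q$, define $V\in\cH$ by
\[
V_{12}=0,\qquad V_{13}=(-8q,-2),\qquad V_{34}=(11q,1),\qquad V_{14}=V_{24}=(3q,-1).
\]
We call the pair $12$ the \emph{bond}, and the pairs $13,34,14,24$, in this order, the \emph{channels}. The first two are the \emph{main} channels. For a channel, $V_e$ is $m_e$ times a primitive integer vector, where $m_{13}=2$ and $m_e=1$ otherwise.

Put $u_e=V_e/|V_e|$ and $\theta=|u_{13}\wedge u_{34}|$, so that $\theta\to0$ as $q\to\infty$. Choose unit normals $\nu_e\perp u_e$ with
\[
\nu_{13}\cdot u_{34}=\nu_{34}\cdot u_{13}=-\theta,\qquad \nu_{14}=\nu_{24},\qquad\nu_{14}\cdot u_{34}>0 .
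\]
For the bond put $\nu_{12}=u_{14}$. Define $E_*=1/(2\theta)$, $c=\frac12(1+E_*|\nu_{12}\cdot u_{13}|)$ and
\[
w=\frac{c}{\nu_{12}\cdot u_{13}}[u_{13}]_{12}+E_*[u_{13}]_{13}+E_*[u_{34}]_{34},\qquad\kappa_e=\nu_e\cdot w_e .
\]
Direct computation gives $w_{12}=u_{13}/(\nu_{12}\cdot u_{13})$, $V\wedge w=0$ and
\begin{equation}\label{balance}
w=c[w_{12}]_{12}+E_*[u_{13}]_{13}+E_*[u_{34}]_{34},\qquad\kappa_{12}=1,\qquad\kappa_{13}=\kappa_{34}=\tfrac12 .
\end{equation}
Since $w_{14}+w_{24}=E_*(u_{13}+2u_{34})$, we also have, as $q\to\infty$,
\[
\frac{\kappa_{14}+\kappa_{24}}2=\frac{2|V_{13}|-|V_{34}|}{4|V_{14}|}\to\frac5{12},\qquad0\ne\kappa_{14}-\kappa_{24}=\nu_{14}\cdot w_{12}\to0 .
\]
Fix $q$ so that $c\ge10^6$ and $\kappa_{14},\kappa_{24}\in(0.41,0.42)$.

Next choose $z\in\cH$, proportional to $r$, with $z_{12}=r\nu_{12}$ and $\nu_e\cdot z_e=r$ for every channel. This is possible because the conditions for $14$ and $24$ coincide. We assume that $r$ is so small that $|z|<1/10$ and $4r|V_e|<1$ for all $e$.

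The reference solution will satisfy
\begin{equation}\label{shape}
v=V+\sigma(w+o(1)),\qquad x=tV+z-(w+o(1))/\tau .
\end{equation}
In channel $e$, the point $x_e$ then grazes the disc of radius $r$ around the lattice point $t_jV_e$ near each time $t_j=j/m_e>t_0$. It meets no other such disc. We call this event a \emph{pass}; its depth of penetration is $(\kappa_e+o(1))/\tau$. The pair $23$ never interacts, since $\nu_{13}\cdot z_{23}=r(1-\nu_{13}\cdot u_{14})\in(r,2r]$. Sums over $e$ will run over the bond and the channels.

\subsection{Derivation of the limiting linear systems}

Along a solution satisfying \eqref{shape}, the linearised equation is
\[
\ddot Y=-L\dot Y-GY,\qquad GY=\sum_e(\nabla\phi(x_e)\cdot Y_e)[v_e]_e .
\]
Shifting time gives the solution $Y=v$. To remove it, write $Y=X+\mu v$ with $X\in V^\perp\subset\cH$, and put $\lambda=\dot\mu$. We obtain the $11$-dimensional system
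\begin{equation}\label{lin}
\ddot X+\dot\lambda v=-L\dot X-GX+\lambda Lv .
\end{equation}
We have $v\wedge GX=0$ and $v\wedge Lv=0$, so
\begin{equation}\label{wedge}
\frac d{dt}(v\wedge X)=v\wedge\dot X+\dot v\wedge X,\qquad\frac d{dt}(v\wedge\dot X)=2\dot v\wedge\dot X .
\end{equation}

Let $\Pi$ and $\Pi_0$ be the orthogonal projections onto $V^\perp$ and $\cH_0=\{X\in\cH:V\wedge X=0\}$. We describe a solution $\xi$ of \eqref{lin} by either of the coordinate vectors
\begin{align*}
\xi^o&=\big(X,\;t\dot X,\;\lambda/\tau^2\big)\in V^\perp\times V^\perp\times\R,\\
\xi^c&=\big(\Pi_0X,\;\Pi_0(t\dot X+t\lambda v),\;v\wedge X/\sigma,\;t\,v\wedge\dot X/\sigma\big)\in(\cH_0\cap V^\perp)\times\cH_0\times\R^2 .
\end{align*}
They satisfy
\begin{equation}\label{compare}
C^{-1}|\xi^o|\le|\xi^c|\le C\sigma^{-1}|\xi^o| .
\end{equation}

A \emph{gain} is a piecewise constant function $g(\tau)\in[0,\infty)^4$, indexed by the channels. With $\gamma_{13}=\gamma_{34}=4E_*$ and $\gamma_{14}=\gamma_{24}=0$, put
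\[
\cF_g(X,P)=-c\big[P_{12}-(\nu_{12}\cdot X_{12})w_{12}\big]_{12}+\sum_{\text{channels}}(\gamma_e+g_e)(\nu_e\cdot X_e)[u_e]_e .
\]
Proposition \ref{prop:limit} will show that the equations for $\xi^o$ and $\xi^c$ are close to
\begin{gather}
X'=P,\qquad P'=P+\Pi\big(\cF_g(X,P)+\Lambda w\big),\qquad\Lambda'=0,\tag{obs}\label{obs}\\
X'=\Pi Q,\quad Q'=Q+\cF_g(X,Q),\quad Z'=Z+I-w\wedge X,\quad I'=2I-2w\wedge Q,\tag{ctr}\label{ctr}
\end{gather}
respectively. We call these systems \emph{free} if $g=0$. We call them \emph{amplified} if $g_{14}=g_{24}=0$ and $\theta(\gamma_e+g_e)=999000$ on the main channels.

\begin{lemma}\label{lem:spec}
Both free systems have the simple eigenvalues $-2c$ and $1-2c$, and their other eigenvalues have real part in $[-1,2]$. Both amplified systems have the simple eigenvalue $1000$, and their other eigenvalues have real part at most $2$.
\end{lemma}

For \eqref{obs}, let $\pi$ be a left eigenvector of the amplified system for $1000$. Let $p$ be the functional $\nu_{13}\cdot P_{12}$, which is a left eigenvector of the free system for $1-2c$. For \eqref{ctr}, let $\xi_+$ be a unit eigenvector of the amplified system for $1000$, and $\xi_-$ a unit eigenvector of the free system for $-2c$. We identify both state spaces, and their duals, with $\R^{11}$.

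\begin{proposition}[Loading and discharge]\label{prop:steer}
There are a closed ball $\mathcal B\subset\R^{11}$, centred at $0$ and of radius $\delta_1>0$, and two families of gains indexed by $\mathcal B$. Each family is defined on a fixed bounded interval, has fixed break points, and is continuous in its index. The propagators $\Phi^o_\alpha$ of \eqref{obs} for the first family, and $\Phi^c_\beta$ of \eqref{ctr} for the second, satisfy
\[
(\Phi^o_\alpha)^{\mathsf T}\pi=p+\alpha,\qquad\Phi^c_\beta\,\xi_+=\xi_-+\beta,\qquad\alpha,\beta\in\mathcal B .
\]
\end{proposition}

Both results are proved in Appendix \ref{app:control}.

\subsection{Choice of the kernel and of the reference solution}

Let $\delta=1/400$ and $\tau_k=(1+3\delta)^k\tau_0$. Given $\alpha_k,\beta_k\in\mathcal B$, we define the gain on the $k$th \emph{stage} $[\tau_k,\tau_{k+1}]$ in five phases:
\begin{enumerate}
\item zero until $(1+\delta)\tau_k$;
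\item then the loading gain with index $\alpha_k$;
\item then the amplified gain until $(1+2\delta)\tau_k$;
\item then the discharge gain with index $\beta_k$;
\item then zero until $\tau_{k+1}$.
\end{enumerate}
Eleven stages form a \emph{cycle} $[T_l,T_{l+1}]$, where $T_l=\exp\tau_{11l}$. Note that $T_{l+1}\le T_l^{1.1}$.

\emph{$\bullet$ The base kernel.} Let $\varphi_0(\rho)=\exp(-2r/(r^2-\rho^2))$ for $\rho<r$, and $\varphi_0=0$ otherwise. Its integral along a line at depth $d$ is $R(d)=\int_\R\varphi_0(\sqrt{(r-d)^2+s^2})\,ds$. We have $\varphi_0(r-d)\asymp e^{-1/d}$, and Laplace's method gives
\begin{equation}\label{laplace}
R(d)=\sqrt{2\pi r}\,d\,\varphi_0(r-d)(1+O(d)),\qquad R'(d)/R(d)=d^{-2}(1+O(d)).
\end{equation}

\emph{$\bullet$ Trial trajectories.} Put $U_*=(w,E_*,E_*,c)$. Let $\mathcal U$ be the set of locally Lipschitz functions $U=(W,E_{13},E_{34},A):[\tau_0,\infty)\to\cH\times\R^3$ with
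\[
|U-U_*|\le\tau^{-1/2},\qquad|U'|\le\tau^2 .
\]
For $U\in\mathcal U$, define $v$, $x^0$, the main depths $d_e$ and the bond depth $D$ by
\begin{equation}\label{trial}
v=V+\sigma W,\quad x^0=tV+z-\int_t^\infty(v-V),\quad m_eR(d_e)=\frac{\sigma E_e}t,\quad\varphi_0(r-D)=\frac At .
\end{equation}
Thus $1/d_e=2\tau+O(\log\tau)$ and $1/D=\tau+O(1)$.

We define relative positions $x_e$ pair by pair. For $14$ and $24$ we take $x^0_e$. For a main channel we reset the $\nu_e$-component of $x_e^0$ to $r-d_e$. For the bond we take $(r-D)\hat x$, where $\hat x=x^0_{12}/|x^0_{12}|$. With these $x_e$, every pass $j$ of every channel has a distance of closest approach $\rho_j=\min_t|x_e(t)-t_jV_e|$.

\emph{$\bullet$ The steps.} Let $\Delta_j$ be the infimum of $|\rho_j-\rho_{j'}|$ over all other passes $j'$ of all channels. Fix a continuous $\chi:[0,\infty)\to[0,1]$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Divide the passes of each channel into blocks of $M$ consecutive ones, where $M$ is the absolute constant of Lemma \ref{lem:isolated}. Put
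\[
\chi_j=\chi(\Delta_jt_j^{9/4}),\qquad\omega_j=\chi_j\Big/\max\Big\{1,\sum_{i\text{ in the block of }j}\chi_i\Big\}.
\]
Fix a smooth non-decreasing $S$ with $S=0$ on $(-\infty,-1]$, $S$ constant on $[1,\infty)$, and $\int_\R S'(-s^2/(2r))\,ds=1$. The kernel is
\begin{equation}\label{kernel}
\varphi(\rho)=\varphi_0(\rho)+\sum_{e}\sum_{j}h_jS\big(t_j^3(\rho_j-\rho)\big),\qquad h_j=\omega_j\frac M{m_e}\,g_e(\log t_j)\,t_j^{-7/2},
\end{equation}
where the sum is over the channels and their passes.

\emph{$\bullet$ Conditions on the indices.} With this kernel, $L$, $G$, the system \eqref{lin} and both coordinate vectors are defined for every trial trajectory. For $k=11l+i$ with $0\le i\le10$, we single out two solutions of \eqref{lin}:
\begin{itemize}
\item $\xi_k$, for which $\xi^o_k$ at time $T_l$ is the $(i+1)$st basis vector of $\R^{11}$;
\item $\zeta_k$, for which $\zeta_k^c=\xi_-$ at the end of stage $k$.
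\end{itemize}
Within stage $k$, let $\mathsf a$ be $\xi^o_k$ at the start of loading, $\mathsf b$ be $\xi_k^c$ at the start of discharge, and $\mathsf d$ be $\zeta_k^c$ at the end of discharge. Let $\Psi$ be the propagator of \eqref{lin} across the discharge phase, in the coordinates $\xi^c$. We require
\begin{equation}\label{indices}
\alpha_k=\delta_1\frac{\mathsf a}{|\mathsf a|},\qquad\beta_k=\operatorname{proj}_{\mathcal B}(\beta_k-F_k),\qquad F_k=\frac{\langle\mathsf b,\xi_+\rangle}{|\mathsf b|^2}\Psi\mathsf b-\frac{\langle\mathsf d,\xi_-\rangle}{|\mathsf d|^2}\mathsf d,
\end{equation}
where $\operatorname{proj}_{\mathcal B}$ is the nearest point projection.

\begin{proposition}[Existence]\label{prop:exist}
For large $t_0$ there are $U\in\mathcal U$ and $(\alpha_k,\beta_k)_{k\ge0}$ such that \eqref{indices} holds, $x_e=x_e^0$ for all $e$, and $(x^0,v)$ solves the Cucker--Smale system with the kernel \eqref{kernel}. This kernel has the regularity and monotonicity stated in Theorem \ref{thm:four}.
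\end{proposition}

The proof is in Appendix \ref{app:exist}. From now on $(x,v)=(x^0,v)$ is this \emph{reference solution}. It satisfies \eqref{shape}.

\subsection{Contraction along the reference solution}

The next result says that the steps produce the intended gains. It is proved in Appendix \ref{app:limit}.

\begin{proposition}\label{prop:limit}
Along the reference solution, consider any $\tau$-interval of length at most $1$. The propagators of \eqref{lin} over this interval, in the coordinates $\xi^o$ and $\xi^c$, differ by $o(1)$ from those of \eqref{obs} and \eqref{ctr}, respectively.
\end{proposition}

\begin{proposition}\label{prop:contract}
Let $t_0$ be large. In the coordinates $\xi^o$, the propagator of \eqref{lin} from $s$ to $t$ has norm at most $C(t/s)^{1001}$ for $T_l\le s\le t\le T_{l+1}$. Over the whole cycle its norm is at most $T_l^{-2000}$.
\end{proposition}

In Appendix \ref{app:contract} we prove this proposition and deduce Theorem \ref{thm:four}.

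\section{Conclusion and future work}

Generic alignment holds when $n=1$ or $N\le3$, and it fails in the first remaining case, $n=2$ and $N=4$. The failure is caused by contacts between groups whose total strength is finite, but which are frequent enough to hold the limiting velocities in rational directions.

We have not treated $N\ge5$. It would also be interesting to know whether a planar counterexample exists with a $C^\infty$ kernel. Our steps are narrower than the change of depth between two passes, and this is what limits their regularity. Finally, the kernel \eqref{kernel} is adapted to one particular solution, so the conjecture might still hold in the plane for a typical kernel.

\appendix

\section{Alignment in the case of three agents}\label{app:three}

\begin{proof}[Proof of Proposition \ref{prop:three}]
\textbf{Step 1: setup.} Put $a=(v_1-v_2)/\sqrt2$ and $b=(v_1+v_2-2v_3)/\sqrt6$. For each $y\in\R^n$, the vector $(y\cdot a,y\cdot b)$ solves the same equation $\dot\eta=-\mathsf L(t)\eta$ in $\R^2$. The matrix $\mathsf L$ is bounded, symmetric and positive semi-definite. Its trace is $\frac23\sum_{i<j}\phi_{ij}$, and its second row is $O(\phi_{13}+\phi_{23})$.

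Let $J(t)=\exp(-\int_0^t\operatorname{tr}\mathsf L)$. The wedge product of two solutions $\eta$ is a constant multiple of $J$. The flow $\mathcal S_t$ of \eqref{CS} has Jacobian $J^n$.

Suppose that the set in the proposition contains a compact set $F$ of positive measure. We may shrink $F$ as long as these properties are kept. On $F$, the energy is bounded and decreases at a rate bounded below. Hence each complete orbit spends a time at most $C$ in $F$. By Fubini's theorem, every measurable set $\Omega$ satisfies
\begin{equation}\label{residence}
\int_0^\infty|\mathcal S_tF\cap\Omega|\,dt\le C|\Omega| .
\end{equation}
The sets $\mathcal S_tF$, $t\ge0$, lie in one bounded set. So \eqref{residence} shows that $J$ cannot stay bounded below on a subset of $F$ of positive measure, which recovers the conclusion of \cite{Shv}.

After relabelling and shrinking, we may therefore assume that $\int_0^\infty\phi_{12}=\infty$ on $F$. Then $a\to0$ and $b\to b^\infty\ne0$. By Lemma \ref{lem:res}, $\phi_{13}+\phi_{23}$ is integrable, and we may assume that $k\cdot b^\infty=0$ for a fixed $k\neq0$. In particular $n\ge2$. Take an orthonormal basis $y_1=k/|k|,y_2,\dots,y_n$, ordered so that $|y_2\cdot b^\infty|\ge1/C$ on $F$ after shrinking. By Egorov's theorem, we may assume that $a$, $b$ and $\int_0^t(\phi_{13}+\phi_{23})$ converge uniformly on $F$.

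\textbf{Step 2: a thin set.} Put $\eta_i=(y_i\cdot a,y_i\cdot b)$. The norm $|\eta_1|$ decreases to zero, so
\[
|y_1\cdot b(t)|\le C|\eta_1(t)|\int_t^\infty(\phi_{13}+\phi_{23}) .
\]
Since $\eta_2\to(0,y_2\cdot b^\infty)$, it follows that $|\eta_1|\le C|\eta_1\wedge\eta_2|\le CJ$ for large $t$.

Fix $\varepsilon>0$ and let $h>0$ be small. Let $F_t\subset F$ be the set of data for which $h\le J(t)\le2h$. It is empty unless $t\ge C^{-1}\log(1/(2h))$. Hence every $\mathcal S_tF_t$ lies in the set $\Omega$ defined by
\[
|v|\le C,\quad|y_1\cdot a|\le Ch,\quad|y_1\cdot b|\le\varepsilon h,\quad|\eta_2|\ge1/C,\quad|\eta_i\wedge\eta_2|\le Ch\ \ (i\ge3).
\]
Its measure is at most $C\varepsilon h^n$.

\textbf{Step 3: conclusion.} On $F$ we have $J\to0$ and $|\dot J|\le CJ$. So each point of $F$ belongs to $F_t$ for a time at least $1/C$. By \eqref{residence},
\[
|F|\le C\int_0^\infty|F_t|\,dt\le Ch^{-n}\int_0^\infty|\mathcal S_tF\cap\Omega|\,dt\le C\varepsilon .
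\]
The constant does not depend on $\varepsilon$, which contradicts $|F|>0$.
\end{proof}

\section{Control of the limiting systems}\label{app:control}

\subsection{Spectrum, observability and controllability}

We call the four numbers $y_e=\nu_e\cdot X_e$ the \emph{outputs}.

\begin{proof}[Proof of Lemma \ref{lem:spec}]
Consider first the system
\begin{equation}\label{base}
X'=P,\qquad P'=P+\cF_g(X,P)\qquad\text{on }\cH^2 .
\end{equation}
Let $K=2$ in the free case and $K=999000$ in the amplified case. The four independent functionals $a=\nu_{13}\cdot X_{12}$, $y_{13}$, $y_{34}$ and $b=\nu_{12}\cdot X_{12}$ satisfy
\begin{gather*}
a''-a'=-2ca',\qquad y_{13}''-y_{13}'=Ky_{34}-ca',\qquad y_{34}''-y_{34}'=Ky_{13},\\
b''-b'=-2c(b'-b)+K\theta^{-1}(\nu_{12}\cdot u_{13})\,y_{13}.
\end{gather*}
The force $\cF_g$ vanishes when $X$ and $P$ lie in their common kernel. So the eigenvalues of \eqref{base} are $-2c$, $1-2c$, three zeros, three ones, and the four roots of $s(s-1)=\pm K$.

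The subspaces $(\R V)^2$ and $\cH_0^2$ are invariant. The system \eqref{obs} is the quotient of \eqref{base} by $(\R V)^2$, extended triangularly by the eigenvalue $0$. The system \eqref{ctr} is the restriction to $\cH_0^2$, taken modulo $(V,0)$ and extended triangularly by the eigenvalues $1$ and $2$. Only zeros and ones are removed in these operations.
\end{proof}

Both systems have the form
\begin{equation}\label{bilinear}
\xi'=\big(\mathsf A+\mathsf B\operatorname{diag}(g)\,\mathsf C\big)\xi .
\end{equation}
Here $\mathsf A$ is the free matrix, $\mathsf C\xi=(y_e)$, and the columns of $\mathsf B$ are the forces $[u_e]_e$, projected by $\Pi$ in the case of \eqref{obs}.

\begin{lemma}\label{lem:hautus}
For \eqref{obs}, the pair $(\mathsf C,\mathsf A)$ is observable. For \eqref{ctr}, the pair $(\mathsf A,\mathsf B)$ is controllable.
\end{lemma}

\begin{proof}
\emph{Observability.} Suppose that all outputs vanish along a free solution of \eqref{obs}. Then $\cF_0=[f]_{12}$ with $f=-c(P_{12}-(\nu_{12}\cdot X_{12})w_{12})$, and $\nu_e\cdot([f]_{12}+\Lambda w)_e=0$ for each channel. Channel $34$ gives $\Lambda=0$. Channels $13$ and $14$ then give $f=0$.

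Since $y_{14}=y_{24}=0$, both $X_{12}$ and $P_{12}$ are parallel to $\nu_{12}$, whereas $w_{12}$ is not. So $f=0$ forces $X_{12}=0$. The first three outputs now force $X\in\R V$. Hence $X=P=0$.

\emph{Controllability.} By the Hautus test, it suffices to show that a complex linear functional $\ell$ with $\ell\mathsf B=0$ and $\ell\mathsf A=s\ell$ is zero. The four vectors $[u_e]_e$ are independent and span $\{Q\in\cH_0:\nu_{14}\cdot Q_2=0\}$. Thus
\[
\ell=a\,\nu_{14}\cdot Q_2+\psi(X)+a_1Z+a_2I,
\]
where we extend $\psi$ to $\cH_0$ by $\psi(V)=0$. Comparing coefficients gives $a_1=sa_1$, $a_1+2a_2=sa_2$ and, on $\cH_0$,
\begin{gather*}
a(1-s)\nu_{14}\cdot Q_2+ac\,\nu_{14}\cdot Q_{12}+\psi(Q)-2a_2\,w\wedge Q=0,\\
-ac(\nu_{14}\cdot w_{12})\,\nu_{12}\cdot X_{12}-a_1\,w\wedge X=s\psi(X).
\end{gather*}
Eliminating $\psi$, we find for all $X\in\cH_0$ that
\[
(a_1+2sa_2)\,w\wedge X=a\big(s(1-s)\nu_{14}\cdot X_2+sc\,\nu_{14}\cdot X_{12}-c(\nu_{14}\cdot w_{12})\,\nu_{12}\cdot X_{12}\big).
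\]
The choice $X=[u_{34}]_{34}$ gives $a_1+2sa_2=0$, since $\kappa_{34}\ne0$. If $s=1$, this and $a_1+a_2=0$ give $a_1=a_2=0$. If $s\ne1$, then $a_1=0$ and $sa_2=(s-2)a_2=0$, so again $a_2=0$. The choice $X=[u_{14}]_{14}$ now gives $a=0$, since $\nu_{14}\cdot w_{12}\ne0$. Finally $\psi=0$.
\end{proof}

\subsection{Steering with gains of one sign}

Call a state \emph{active} if one of its first three outputs is non-zero.

\begin{lemma}\label{lem:steer}
Consider a system \eqref{bilinear} with four outputs, such that $(\mathsf A,\mathsf B)$ is controllable, $\mathsf{CB}=0$, and $H:=\mathsf{CAB}=\Sigma\Omega$, where:
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ is diagonal with entries $\pm1$, and its first three entries are not all equal;
\item $\Omega$ is antisymmetric, its fourth row is non-zero, and its upper left $3\times3$ block is non-zero and has a null vector with positive entries.
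\end{enumerate}
Let $\xi_0,\xi_1$ be active. Then there is a continuous family of gains, with fixed duration and break points and indexed by small vectors $\vartheta$, which takes $\xi_0$ to $\xi_1+\vartheta$.
\end{lemma}

\begin{proof}
Let $\mathcal R(\xi)$ be the closure of the set reachable from $\xi$. If $\tilde\xi\in\mathcal R(\xi)$, then $\mathcal R(\tilde\xi)\subset\mathcal R(\xi)$. Call a \emph{kick} $k\in\R^4$ \emph{admissible} at $y\in\R^4$ if $k_ey_e>0$ whenever $k_e\ne0$. Since $\mathsf{CB}=0$, large gains on short intervals show that $\xi+\mathsf Bk\in\mathcal R(\xi)$ whenever $k$ is admissible at $\mathsf C\xi$.

\textbf{Step 1: a closed loop.} Let $\xi$ be active. We construct a continuous, compactly supported, piecewise linear $\eta:\R\to\R^3\times\{0\}$, vanishing for $s\le0$, with two properties. Each jump of $d\eta/ds$ is admissible at $y(s)=\mathsf C\xi+H\eta(s)$, and all four coordinates of $y(s)$ take both signs.

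After permuting the first three channels and rescaling kicks and outputs by positive factors, the upper left block of $H$ has the columns
\[
H_1=(0,-1,-1),\qquad H_2=(1,0,1),\qquad H_3=(-1,1,0).
\]
By symmetry we may assume that $y_i(0)>0$ for some $i\le3$. We apply two kicks, and wait in between until the second is admissible.
\begin{itemize}
\item If $i=1$, kick channel $1$ by $1$ and then channel $2$ by $-1$.
\item If $i=2$, kick channel $2$ by $2$ and then channel $3$ by $1$.
\item If $i=3$, kick channel $3$ by $1$ and then channel $2$ by $2$.
\end{itemize}
The first three outputs now move with velocity $\pm(1,1,2)$. They eventually have a common sign, say positive; otherwise reverse all signs in what follows.

Choose $a\in\R^3\times\{0\}$ near $(3,1,2,0)$ so that $Ha$ has negative first three entries and a non-zero fourth entry. For large $K$, a positive kick sets the velocity $d\eta/ds$ to $Ka$. Wait until $y$ has the signs of $Ha$, and kick by $-2Ka$. Wait until $y$ has the signs of $-Ha$, and kick by $2Ka$. Finally, extend $\eta$ by reflection in time about this last instant. The same kicks recur at the same outputs, so they remain admissible.

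\textbf{Step 2: arbitrary kicks.} Apply the jumps of $d\eta/ds$, divided by $h$, at the times $hs$, and let the system run freely in between. Given $k\in\R^4$, also apply each non-zero $k_e$ at a time $hs$ with $k_ey_e(s)>0$. Expanding the matrix exponential, the state at time $hs$ is
\[
\xi+\mathsf B\big(h^{-1}d\eta/ds+O(1)\big)+\mathsf{AB}\eta(s)+O(h).
\]
Its outputs are $y(s)+O(h)$, so all kicks are admissible for small $h$. The final state is $\xi+\mathsf Bk+O(h)$. Hence $\xi+\operatorname{ran}\mathsf B\subset\mathcal R(\xi)$ for every active $\xi$.

\textbf{Step 3: density.} Fix a small $h>0$. Then $(e^{h\mathsf A},\mathsf B)$ is controllable, and the first three rows of $\mathsf Ce^{h\mathsf A}\mathsf B=hH+O(h^2)$ are not all zero. Put $\mathcal A_1=\xi_0+\operatorname{ran}\mathsf B$ and $\mathcal A_{i+1}=e^{h\mathsf A}\mathcal A_i+\operatorname{ran}\mathsf B$. Active states are dense in $e^{h\mathsf A}\mathcal A_i$. So Step 2 and induction give $\mathcal A_i\subset\mathcal R(\xi_0)$, and $\mathcal R(\xi_0)$ is the whole space.

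The time-reversed system $(-\mathsf A,-\mathsf B,\mathsf C)$ has the same matrix $H$. Therefore the states from which $\xi_1$ is reachable are dense too.

\textbf{Step 4: exact steering.} Start at a state with four non-zero outputs, and use the gain $(1,1,1,1)$ for a time so short that they stay non-zero. Variations of the gain then act as arbitrary inputs to the controllable pair $(\mathsf A+\mathsf{BC},\mathsf B)$. So the endpoint map is a submersion on some finite-dimensional family of positive, piecewise constant gains.

By the implicit function theorem, an open set of pairs of states is joined by gains at which this map is a submersion. By Step 3, we may choose such a pair so that its first state is reachable from $\xi_0$ and $\xi_1$ is reachable from its second. Concatenate the three gains, and take a local right inverse of the resulting endpoint map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steer}]
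In both systems $\mathsf{CB}=0$ and
\[
H_{ee'}=\nu_e\cdot([u_{e'}]_{e'})_e=(u_e\wedge\nu_e)\;[u_e]_e\wedge[u_{e'}]_{e'} .
\]
This has the form $\Sigma\Omega$. The signs $u_e\wedge\nu_e$ of the main channels are opposite, by our choice of normals. The upper left block has the null vector $(|V_{13}|,|V_{34}|,|V_{14}|)$, and $H_{13,34}$ and $H_{24,34}$ are non-zero. So (i) and (ii) hold.

The transposed system $(\mathsf A^{\mathsf T},\mathsf C^{\mathsf T}\Sigma,\Sigma\mathsf B^{\mathsf T})$ has $-\Sigma\Omega$ in place of $H$, so it also satisfies (i) and (ii). Its propagators are the transposes of those of \eqref{bilinear} with the gain reversed in time. By Lemma \ref{lem:hautus}, Lemma \ref{lem:steer} applies to \eqref{ctr} and to the transpose of \eqref{obs}.

It remains to check that the four endpoints are active. If both main outputs of $\xi_+$ vanished, then $1000$ would be an eigenvalue of the free system, contrary to Lemma \ref{lem:spec}. The same argument applies to $\pi$. The $X$-component of $\xi_-$ is a non-zero multiple of $[u_{13}]_{12}$, whose output in channel $14$ is $\nu_{14}\cdot u_{13}\ne0$. Finally, $p$ takes the value $\nu_{13}\cdot u_{14}\ne0$ on the column $14$ of $\mathsf B$.
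\end{proof}

\section{Existence of the reference solution}\label{app:exist}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
The set $\cK=\mathcal U\times(\mathcal B^2)^{\mathbb N}$ is convex. It is compact for locally uniform convergence in $\mathcal U$ and the product topology. All estimates below are uniform on $\cK$.

\textbf{Step 1: the kernel.} The gains are bounded, so $0\le h_j\le Ct_j^{-7/2}$. The derivative of the $j$th step is supported in $|\rho-\rho_j|\le t_j^{-3}$. It is bounded by $Ct_j^{-1/2}$ and has Lipschitz constant at most $Ct_j^{5/2}$, so its $C^{1/6}$ norm is bounded. The supports of the derivatives of non-zero steps are disjoint, since $h_j\ne0$ implies $\Delta_j>t_j^{-9/4}$. They accumulate only at $r$.

Thus $\phi$ is a local kernel of class $C^{1,1/6}$, and $\varphi$ is smooth and strictly decreasing on $[0,r)$. Each $\rho_j$ is continuous on $\cK$ and $\rho_j\to r$ uniformly. Hence $\Delta_j$ and $h_j$ are continuous on $\cK$, and so is $\phi$ as an element of $C^1$.

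The $j$th step vanishes at $r-d$ unless $d\ge0.41/\log t_j$. Summing over $t_j\ge e^{0.41/d}$ gives
\begin{equation}\label{close}
0\le(\varphi-\varphi_0)(r-d)\le Ce^{-1.025/d}\le Ce^{-0.025/d}\varphi_0(r-d).
\end{equation}

\textbf{Step 2: the equations.} By \eqref{trial}, the relations $\dot v=-Lv$, $\dot d_e=-\nu_e\cdot v_e$ and $\dot D=-\hat x\cdot v_{12}$ are equivalent to
\begin{equation}\label{Usys}
\begin{aligned}
W'&=(1+2/\tau)W-tLv/\sigma,\\
E_e'&=E_e\big(2+2/\tau-\tau^{-2}(R'/R)(d_e)\,\nu_e\cdot W_e\big),\qquad e\in\{13,34\},\\
A'&=A\big(1-\tau^{-2}|\varphi_0'/\varphi_0|(r-D)\;\hat x\cdot W_{12}\big).
\end{aligned}
\end{equation}
Suppose that $U\in\mathcal U$ solves \eqref{Usys}. Then $d_e$ and $r-\nu_e\cdot x^0_e$ have the same derivative and tend to zero, so they coincide. Likewise $D=r-|x_{12}^0|$. Therefore $x_e=x_e^0$ for all $e$, and $(x^0,v)$ is a true solution.

\textbf{Step 3: averaging.} Consider a main channel during one unit of time. The $u_e$-component of $x_e$ advances by $|V_e|+O(\sigma)$, which is $m_e$ lattice spacings up to $O(\sigma)$. The depth changes by $O(1/t)$. Channels $14$ and $24$ have $\phi(x_e)=O(t^{-2.3})$. With \eqref{laplace} and \eqref{close} we obtain, for every $t$,
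\begin{equation}\label{average}
\int_t^{t+1}Lv\,ds=\frac\sigma t\Big(A[W_{12}]_{12}+\sum_{\text{main}}E_e[u_e]_e+O(t^{-1/100})\Big).
\end{equation}
In the same way, $\int_t^{t+1}|Lv|\,ds\le C\sigma/t$ and $|Lv|\le C\tau\sigma/t$. The averaged form of \eqref{Usys} is therefore
\[
W'=W-A[W_{12}]_{12}-\sum_{\text{main}}E_e[u_e]_e,\quad E_e'=E_e(2-4\nu_e\cdot W_e),\quad A'=A(1-\nu_{12}\cdot W_{12}).
\]
By \eqref{balance}, $U_*$ is an equilibrium. Let $\mathcal M$ be the linearisation there. The map
\[
(X,P)\mapsto(P,\,-4E_*y_{13},\,-4E_*y_{34},\,-c\,\nu_{12}\cdot X_{12})
\]
exhibits $\mathcal M$ as the quotient of the free system \eqref{base} by a three-dimensional space of equilibria. This removes the three zero eigenvalues, so $\mathcal M$ is hyperbolic.

Write the right-hand side of \eqref{Usys} as $\mathcal M(U-U_*)+\mathcal N$. Then $|\mathcal N|\le C\tau$, and $\mathcal N=\mathcal N_1+\mathcal N_2$ as follows. The term $\mathcal N_1$ collects the quadratic terms and the errors in the slowly varying coefficients, and is $O(\tau^{-1}\log\tau)$. The term $\mathcal N_2$ is the difference between $-tLv/\sigma$ and its averaged form. By \eqref{average}, its integral over any subinterval of $[\tau,\tau+1]$ is $O(t^{-1/100})$.

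\textbf{Step 4: the fixed point.} Let $\mathcal G$ be the exponentially decaying Green's function of $d/d\tau-\mathcal M$ on $\R$, and put
\[
\tilde U(\tau)=U_*+\int_{\tau_0}^\infty\mathcal G(\tau-s)\mathcal N(s)\,ds .
\]
Integrating by parts in the term $\mathcal N_2$, we get $|\tilde U-U_*|\le C\tau^{-1}\log\tau$. Also $|\tilde U'|\le C\tau$. So $\tilde U\in\mathcal U$ for large $t_0$.

Define $\tilde\alpha_k,\tilde\beta_k$ by the right-hand sides of the first two equations in \eqref{indices}. The vectors $\mathsf a,\mathsf b,\mathsf d$ never vanish, because linear propagators are invertible. Together with Step 1, this shows that $(U,\alpha,\beta)\mapsto(\tilde U,\tilde\alpha,\tilde\beta)$ is a continuous map of $\cK$ into itself. By the Schauder--Tychonoff theorem it has a fixed point, which satisfies \eqref{Usys} and \eqref{indices}.
\end{proof}

\section{Convergence of the linearised equations}\label{app:limit}

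\subsection{Isolated passes}

A step is inserted only at a pass whose closest approach is not nearly shared by another pass. We show that there are enough of these.

\begin{lemma}\label{lem:isolated}
There is an absolute constant $M$ such that, along the reference solution and for large $t_0$, any $M$ consecutive passes of a channel include one with $\Delta_j\ge2t_j^{-9/4}$. Consequently the weights $\omega_j$ sum to $1$ on every block.
\end{lemma}

\begin{proof}
A \emph{track} is a sequence of passes of one channel whose times $t_j$ differ by integers. There are five tracks, since channel $13$ has two.

\textbf{Step 1: differences along a track.} Number the passes of a track in channel $e$ by $k$, and let $s_k$ be the times of closest approach. At time $s_k$, the position relative to the lattice point is orthogonal to $v_e=V_e+O(\sigma)$. Hence $s_{k+1}-s_k=1+O(\sigma)$, and
\[
\rho_{k+i}=\nu_e\cdot x_e(s_k+i)+O(\sigma^2),\qquad i\in\{-1,0,1\}.
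\]
By \eqref{average} and \eqref{balance}, $v(t+1)-v(t)=-(w+o(1))\sigma/t$ for every $t$. Since $\sigma^2=o(\sigma/t)$, we obtain
\begin{equation}\label{diffs}
\rho_{k+1}-\rho_k=(\kappa_e+o(1))\sigma,\qquad\rho_{k+1}-2\rho_k+\rho_{k-1}=-(\kappa_e+o(1))\sigma/t .
\end{equation}
Similarly, consecutive passes of one channel have closest approaches at least $\sigma/C$ apart.

\textbf{Step 2: a progression of coincidences.} Suppose that $M$ consecutive passes of channel $e$, near time $t$, all violate the conclusion. Keep those on one track. Colour each by the track of another pass whose closest approach is within $2t_j^{-9/4}$ of its own. That track belongs to a different channel.

By van der Waerden's theorem, for a suitable absolute $M$ there are three passes $k-i,k,k+i$ of the same colour, with $1\le i\le M$. Let $k'-i_-$, $k'$, $k'+i_+$ be their partners, which lie in channel $e'$ near time $T$. Comparing depths gives $\log T/\log t=b+o(1)$, where $b=\kappa_{e'}/\kappa_e\in(0.8,1.25)$. Comparing first differences gives
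\begin{equation}\label{first}
i_\pm\,\kappa_{e'}\sigma(T)=(1+o(1))\,i\,\kappa_e\sigma(t).
\end{equation}

\textbf{Step 3: contradiction.} If $b<1$, then \eqref{first} places the integers $i_\pm$ in $(0,1)$.

If $b=1$, then $e$ and $e'$ are the main channels. By \eqref{trial}, with $m_{13}=2$ and $m_{34}=1$, we have $T/t=2^{\pm1/2}+o(1)$. Then \eqref{first} makes $i_+/i$ equal to $2^{\pm1/2}+o(1)$, which is impossible for $i\le M$.

If $b>1$, then $i_\pm=o(T)$. The second differences of the two triples agree up to $O(t^{-9/4})=o(\sigma(t)/t)$. By \eqref{diffs},
\[
(1+o(1))\,i^2\kappa_e\frac{\sigma(t)}t=(1+o(1))\,i_-^2\,\kappa_{e'}\frac{\sigma(T)}T-(1+o(1))(i_+-i_-)\kappa_{e'}\sigma(T).
\]
By \eqref{first}, the first term on the right is $(b+o(1))\,i^2\kappa_e\sigma(t)/t$. Since $\sigma(t)/t=o(\sigma(T))$, we must have $i_+=i_-$. This gives $b=1$, a contradiction.
\end{proof}

\subsection{The effective gains}

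\begin{proof}[Proof of Proposition \ref{prop:limit}]
Let $\mathcal I$ be a $\tau$-interval of length at most $1$ starting at $\log T$. We say that a coefficient converges \emph{in the mean} if, uniformly over such intervals, its $L^1(\mathcal I)$ norm is bounded and its integral over $\mathcal I$ differs by $o(1)$ from that of the bounded limiting coefficient. Convergence in the mean implies convergence of propagators, by an integration by parts in Duhamel's formula and Gr\"onwall's inequality.

\textbf{Step 1: the channels.} Put $\Gamma_e=|\nabla\phi(x_e)|\,|v_e|$. Since $\varphi$ is non-increasing, channel $e$ contributes
\[
\Gamma_e\big((\nu_e\cdot X_e)[u_e]_e+o(|X|)\big)
\]
to $-GX$. We claim that $t^2\Gamma_e$ converges in the mean to $\gamma_e+g_e$. The terms of \eqref{kernel} contribute additively to $\Gamma_e$, and we treat them in turn.

The base kernel contributes $(1+o(1))R'(d)$ to $\int\Gamma_e\,dt$ on a pass of depth $d$. By \eqref{laplace} and \eqref{trial}, this amounts to $(\gamma_e+o(1))t^{-2}$ per unit time.

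During a pass, the distance $\rho$ to the lattice point satisfies $d^2(\rho^2)/dt^2=2|V_e|^2+o(1)$. If $s$ is the arc length from the point of closest approach, then $\rho-\rho_{\min}=(1+o(1))s^2/(2r)$ and $|d\rho/ds|\asymp|s|$. So the $j$th step contributes $(1+o(1))h_jt_j^{3/2}$ on its own pass. By Lemma \ref{lem:isolated}, these contributions amount to $(g_e+o(1))t^{-2}$ per unit time on each block where $g$ is constant. Only boundedly many blocks in $\mathcal I$ contain a jump of $g$.

It remains to bound the effect of a step on other passes. A non-zero step $j$ which is met by another pass satisfies $\rho_j-\rho_{\min}\ge t_j^{-9/4}$. It contributes at most $Ch_j(\rho_j-\rho_{\min})^{-1/2}$ to that pass. A channel has $O(T)$ passes in $\mathcal I$, with closest approaches at least $\sigma(T)/C$ apart. So the total contribution of this step is at most $Ch_j(t_j^{9/8}+T\log T)$.

All depths of passes in $\mathcal I$ are at most $(\frac12+o(1))/\log T$. Hence only steps with $t_j\ge T^{0.81}$ are met. Their total contribution is at most
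\[
C\sum_{t_j\ge T^{0.81}}t_j^{-7/2}\big(t_j^{9/8}+T\log T\big)\le C\big(T^{-1.11}+T^{-1.025}\log T\big)=o(1/T).
\]
Since $t^2\,d\tau=t\,dt$, the claim follows.

\textbf{Step 2: the bond.} The bond contributes
\[
t^2\sigma\,|\varphi'(r-D)|\,(\hat x\cdot X_{12})[W_{12}]_{12}
\]
to $-t^2GX$. We have $t^2\sigma|\varphi_0'(r-D)|=c+o(1)$. Since $\dot D=-(1+o(1))\sigma$ and $\varphi-\varphi_0$ is monotone, the steps add at most $CT(\varphi-\varphi_0)(r-D(T))$ in $L^1(\mathcal I)$. This is $o(1)$ by \eqref{close}.

\textbf{Step 3: the two systems.} In the mean, $tL$ converges to the map $P\mapsto c[P_{12}]_{12}$. By \eqref{average}, $tLv/\sigma=-t\dot v/\sigma$ converges in the mean to $w$. With Steps 1 and 2, the map $(X,P)\mapsto-tLP-t^2GX$ converges in the mean to $\cF_g$.

Write $\xi^o=(X,P,\Lambda)$ and $f=-tLP-t^2GX+\Lambda\,tLv/\sigma$. Equation \eqref{lin} reads exactly
\[
X'=P,\qquad P'=P+f-\frac{\langle V,f\rangle}{\langle V,v\rangle}v,\qquad\Lambda'=-\frac2\tau\Lambda+\sigma\frac{\langle V,f\rangle}{\langle V,v\rangle}.
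\]
These coefficients converge in the mean to those of \eqref{obs}.

Next write $\xi^c=(\Pi_0X,Q,Z,I)$ and $\tilde Q=P+t\lambda v$. Equations \eqref{lin} and \eqref{wedge} give exactly
\begin{gather*}
\tilde Q'=\tilde Q-tLP-t^2GX,\\
Z'=\Big(1+\frac2\tau\Big)Z+I+\frac{t\dot v}\sigma\wedge X,\qquad I'=\Big(2+\frac2\tau\Big)I+2\,\frac{t\dot v}\sigma\wedge P .
\end{gather*}
The differences $X-\Pi_0X$, $\tilde Q-Q$ and $P-\Pi Q$ are $O(\sigma|\xi^c|)$. Since $V_{12}=0$ and $w\wedge V=0$, the coefficients converge in the mean to those of \eqref{ctr}.
\end{proof}

\section{Contraction and the open set of non-aligning data}\label{app:contract}

We use the following standard invariant cone argument.

\begin{lemma}\label{lem:cone}
Let $\mathsf A$ have no eigenvalue with real part in $[a,b]$, where $a<b$. Write $\xi=\xi_>+\xi_<$ for the corresponding spectral splitting. For each $\varepsilon\in(0,1)$ there are $\eta,C>0$ with the following property. Consider a linear system on $[0,\ell]$ whose propagators over intervals of length at most $1$ are $\eta$-close to those of $\mathsf A$. Then every solution satisfies:
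\begin{enumerate}[label=(\alph*)]
\item either $|\xi(\ell)|\le Ce^{a\ell}|\xi(0)|$, or $|\xi_<(\ell)|\le\varepsilon|\xi_>(\ell)|$;
\item if $|\xi_>(0)|\ge\varepsilon|\xi(0)|$, then $|\xi(\ell)|\ge C^{-1}e^{b\ell}|\xi(0)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose norms in which $e^{\mathsf A}$ multiplies $|\xi_>|$ by more than $e^b$ and $|\xi_<|$ by less than $e^a$, and use their maximum on the whole space. Fix a small $\varepsilon_1>0$, and take $\eta$ much smaller. While the ratio $|\xi_>|/|\xi_<|$ is below $\varepsilon_1$, the norm grows by at most $e^a$ per unit step. Once the ratio reaches $\varepsilon_1$, the quantity $|\xi_>|$ grows by at least $e^b$ per step. The ratio then exceeds $1/\varepsilon_1$ after boundedly many steps, and stays above that value. Both claims follow, taking any fractional step first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contract}]
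By Proposition \ref{prop:limit}, Lemma \ref{lem:cone} applies on the free and amplified phases, for any fixed $\varepsilon$ and large $t_0$. Taking $a=1001$, above the whole spectrum, gives the first assertion, since a cycle has only $55$ phases and the loading and discharge phases have bounded length.

Let $k=11l+i$ and $\xi=\xi_k$. We show that $|\xi^o|$ is multiplied by at most
\begin{equation}\label{kill}
Ce^{(1.1-c\delta)\tau_k}
\end{equation}
over some subinterval of stage $k$.

\textbf{Step 1: waiting.} Apply Lemma \ref{lem:cone}(a) to the free system \eqref{obs} with the gap $[-c,-2]$. In the first alternative, \eqref{kill} already holds. Otherwise, since $p$ vanishes on the upper spectral subspace, we have $|\langle p,\mathsf a\rangle|\le\delta_1|\mathsf a|/4$ for a suitable $\varepsilon$. We assume this from now on.

\textbf{Step 2: loading.} By \eqref{indices} and Propositions \ref{prop:steer} and \ref{prop:limit}, at the end of loading
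\[
\langle\pi,\xi^o\rangle=\langle p+\alpha_k,\mathsf a\rangle+o(|\mathsf a|)\ge\tfrac12\delta_1|\mathsf a|\ge C^{-1}|\xi^o| .
\]

\textbf{Step 3: amplification.} This phase has length $\ell=\delta\tau_k-O(1)$, and we use the gap $[3,999]$. By Lemma \ref{lem:cone}(b), $|\xi^o|$ grows by a factor at least $C^{-1}e^{999\ell}$. Throughout the stage $\sigma^{-1}\le e^{1.1\tau_k}$. So by \eqref{compare}, $|\xi^c|$ grows by a factor at least $C^{-1}e^{999\ell-1.1\tau_k}$. Since $996\delta>1.1$, this excludes the first alternative of Lemma \ref{lem:cone}(a) for \eqref{ctr}. As $\varepsilon$ is arbitrary, $\mathsf b/|\mathsf b|=\pm\xi_++o(1)$.

\textbf{Step 4: discharge.} Apply Lemma \ref{lem:cone} to $\zeta_k^c$, backwards in time on the last phase, with the gap $[2c-\frac23,2c-\frac13]$. Part (b) gives $|\mathsf d|\ge C^{-1}e^{c\delta\tau_k}$, and it also excludes the first alternative of (a). So $\mathsf d/|\mathsf d|=\pm\xi_-+o(1)$. Therefore
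\[
F_k=\Phi^c_{\beta_k}\xi_+-\xi_-+o(1)=\beta_k+o(1).
\]
The point $\beta_k-F_k=o(1)$ lies in $\mathcal B$, so the projection in \eqref{indices} leaves it unchanged. Hence $F_k=0$. This means that $\xi$ is exactly a scalar multiple of $\zeta_k$.

\textbf{Step 5: decay.} By Step 4, $|\xi^c|$ is multiplied by at most $Ce^{-c\delta\tau_k}$ on the last phase. With \eqref{compare}, this gives \eqref{kill}.

Over the rest of the cycle, $|\xi^o|$ grows by at most $C(T_{l+1}/T_l)^{1001}\le CT_l^{101}$. Since $c\delta\ge2500$, each of the eleven basis vectors ends the cycle with norm at most $CT_l^{-2390}$. The second assertion follows for large $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $f$ be the Cucker--Smale vector field on $\cH^2$. It is of class $C^{1,1/6}$, uniformly for bounded velocities. Let $\mathsf z(t)=(x(t),v(t))$ be the reference solution, and let $\mathcal P(t,s)$ be the full linearised propagator along it. Fix a cycle, and write $T=T_l$ and $\tilde T=T_{l+1}\le T^{1.1}$.

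\textbf{Step 1: linear bounds.} Recall that $Y=X+\mu v$ and $\dot\mu=\lambda$. A perturbation of Euclidean norm $1$ at time $s$ has $|\mu|\le C$ and $|\xi^o|\le Cs$. Conversely, $|X|+|\dot X|+|\lambda|\le C\tau^2|\xi^o|$. Proposition \ref{prop:contract}, followed by integration of $\lambda$, gives $\|\mathcal P(t,s)\|\le T^{105}$ for $T\le s\le t\le\tilde T$. It also gives, for every $\eta\in\cH^2$,
\[
\mathcal P(\tilde T,T)\eta=\mu f(\mathsf z(\tilde T))+O(T^{-1990}|\eta|),\qquad|\mu|\le T^{105}|\eta| .
\]

\textbf{Step 2: one cycle of the nonlinear flow.} Let $|\eta|\le T^{-4000}$, and let $\tilde{\mathsf z}$ be the solution with $\tilde{\mathsf z}(T)=\mathsf z(T)+\eta$. Up to the first time at which $|\tilde{\mathsf z}-\mathsf z|$ exceeds $2T^{105}|\eta|$, Duhamel's formula gives
\[
|\tilde{\mathsf z}(t)-\mathsf z(t)-\mathcal P(t,T)\eta|\le CT^{1.1}\,T^{105}\,(T^{105}|\eta|)^{7/6}\le T^{230}|\eta|^{7/6}.
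\]
The right-hand side is at most $|\eta|$, so that time does not occur before $\tilde T$. Hence
\[
\tilde{\mathsf z}(\tilde T)=\mathsf z(\tilde T)+\mu f(\mathsf z(\tilde T))+O(T^{-4430}),\qquad|\mu|\le T^{-3895}.
\]
Flowing for the additional time $-\mu$ removes the middle term, with an error $O(T^{-7000})$. We conclude that
\[
|\tilde{\mathsf z}(\tilde T-\mu)-\mathsf z(\tilde T)|\le T^{-4400}\le\tilde T^{-4000}.
\]

\textbf{Step 3: conclusion.} The system is autonomous, so Step 2 can be iterated. Every solution starting in the open ball of radius $T_0^{-4000}$ about $\mathsf z(T_0)$ comes within $T_l^{-4000}$ of $\mathsf z(T_l)$, at times tending to infinity with $l$. Its velocities therefore tend to $V$ along a sequence of times. They converge by Section \ref{sec:three}, so their limit is $V$.

Adding an arbitrary centre of mass and mean velocity, and projecting to the torus, gives the required open set of initial data. The kernel in \eqref{CS} is four times the kernel \eqref{kernel}, and it has the stated properties by Proposition \ref{prop:exist}.
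\end{proof}

\end{document}
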